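# A short proof of Joyal's cylinder conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyal conjectured, and Campbell proved, that a cylinder $X$ between simplicial sets $A$ and $B$ is fibrant if and only if $X\to A\star B$ is an inner fibration, and that the fibrations between fibrant cylinders are the inner fibrations. We give a short combinatorial proof. An explicit formula extends cylinders across inner horns attached to $A$ or $B$. It exhibits each map in question as a pullback of an isofibration between quasi-categories.

## 1. Introduction

Let $A$ and $B$ be simplicial sets. An *$(A,B)$-cylinder* is a map of simplicial sets $X\to\Delta^1$ whose fibres over $0$ and $1$ are $A$ and $B$. Morphisms of cylinders are maps over $\Delta^1$ that restrict to the identity on both fibres. The resulting category $\mathbf{Cyl}(A,B)$ has the join $A\star B$ as its terminal object.

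A *Joyal fibration* is a fibration in the model structure for quasi-categories on $\mathbf{sSet}$. The fibrations of the Joyal model structure on $\mathbf{Cyl}(A,B)$ are, by definition, the morphisms whose underlying maps are Joyal fibrations. The following was conjectured by Joyal [J3, §14.6] and proved by Campbell [Ca, Theorem 5.5].

**Theorem A.** *Let $A$ and $B$ be arbitrary simplicial sets. A cylinder $X\in\mathbf{Cyl}(A,B)$ is fibrant if and only if $X\to A\star B$ is an inner fibration. A morphism between fibrant cylinders is a fibration if and only if it is an inner fibration.*

### Previous work

The case in which $A$ and $B$ are quasi-categories is easy and appears in Stevenson [S2, Lemmas 3.7 and 3.8]. Campbell's is the only proof of the general case known to me.

Campbell constructs a parametrised Joyal model structure on $\mathbf{sSet}/(A\star B)$ and restricts it to an "ambivariant" model structure on $\mathbf{Cyl}(A,B)$. He identifies this with a Bousfield localisation of a Reedy model structure. He then reduces to the easy case using a substantial theorem of Joyal: weak categorical equivalences induce Quillen equivalences of covariant model structures [Ci, Theorem 5.2.14].

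### What is new

We replace all these steps by one explicit construction, which also proves more.

Call a morphism of $\mathbf{sSet}/(A\star B)$ *admissible* if it is an inner fibration, its restriction over $A$ is a right fibration, and its restriction over $B$ is a left fibration. A morphism of cylinders is the identity over $A$ and over $B$, so it is admissible exactly when it is an inner fibration.

**Theorem B.** *For all simplicial sets $A$ and $B$, there are inner anodyne inclusions $A\subseteq A'$ and $B\subseteq B'$ into quasi-categories, and a functor*
$$E\colon \mathbf{sSet}/(A\star B)\longrightarrow \mathbf{sSet}/(A'\star B'),$$
*such that:*

* **(a)** *the restriction of $E(X)$ over $A\star B$ is naturally isomorphic to $X$;*
* **(b)** *$E$ preserves the terminal object;*
* **(c)** *$E$ preserves admissible morphisms.*

**Corollary C.** *If $f\colon X\to Y$ and $Y\to A\star B$ are admissible, then $f$ is a Joyal fibration.*

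Theorem A is a special case of Corollary C. So is the known theorem that right and left fibrations over an arbitrary base are Joyal fibrations: take $B$ or $A$ empty. That theorem is therefore an output of our argument and is not assumed.

The proof of Theorem B uses only lifting properties. It involves no model structure or notion of weak equivalence, and in particular no invariance theorem, straightening or minimal fibrations. The Joyal model structure enters only in §5, through the standard description of its fibrations between quasi-categories. No result of [Ca] is used.

### Sources of ideas

Extending a fibration to a fibrant base is a familiar strategy for Kan, left and cocartesian fibrations; see [KL], [Sa], [Ci, Chapter 5], [CN, §2] and [K, §5.6.7]. The usual method first extends the fibration up to equivalence and then corrects the result. The formula in §3, which I have not seen elsewhere, gives a strict and functorial extension at once.

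Lemma 2 adapts an induction of Joyal and Tierney [JT, Lemma 3.7] and Stevenson [S1, Proposition 2.6]. The decomposition of horns in a join used in §4 is Joyal's [J1, Lemma 3.3]. Campbell also uses both of these devices.

## 2. Preliminaries

A *right fibration* is a map with the right lifting property against the horns $\Lambda^m_j\subseteq\Delta^m$ with $0<j\le m$. A map is *right anodyne* if it has the left lifting property against all right fibrations. Right anodyne maps are closed under pushout and composition. The left ($0\le j<m$) and inner ($0<j<m$) notions are defined in the same way.

An inner fibration $f\colon X\to Y$ of quasi-categories is an *isofibration* if every invertible edge $f(x)\to y$ lifts to an invertible edge with source $x$.

We use the following textbook facts. In the first two, $K\subseteq L$ and $K'\subseteq L'$ are inclusions of simplicial sets.

* **(F1)** If $K\subseteq L$ is right anodyne, then so is $(K\times L')\cup(L\times K')\subseteq L\times L'$ [L, dual of Corollary 2.1.2.7].
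* **(F2)** If $K\subseteq L$ is right anodyne or $K'\subseteq L'$ is left anodyne, then $(K\star L')\cup(L\star K')\subseteq L\star L'$ is inner anodyne [L, Lemma 2.1.2.3].
* **(F3)** The join of two quasi-categories is a quasi-category [L, Proposition 1.2.8.3].
* **(F4)** Left and right fibrations between quasi-categories are isofibrations [L, Propositions 2.1.1.5 and 2.1.1.6, and their duals].
* **(F5)** Joyal fibrations are inner fibrations, and isofibrations between quasi-categories are Joyal fibrations [J2, Theorem 6.12], [Ci, §3.6].

We write $NQ$ for the nerve of a poset $Q$. The next lemma is well known; part (2) is due to Joyal [J2, Corollary 8.15]. We include the proof.

**Lemma 1.**

1. *If a finite poset $Q$ has a greatest element $v$, then $\{v\}\subseteq NQ$ is right anodyne.*
2. *Let $K\subseteq L\subseteq M$. If $K\subseteq L$ and $K\subseteq M$ are right anodyne, then so is $L\subseteq M$.*

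*Proof.* (1) We have $NQ=K\star\{v\}$ with $K=N(Q\setminus v)$. Build $K$ from $\emptyset$ by attaching simplices along their boundaries. Each $d$-simplex enlarges the cone by a pushout of $\partial\Delta^d\star\{v\}\subseteq\Delta^d\star\{v\}$, which is the horn $\Lambda^{d+1}_{d+1}\subseteq\Delta^{d+1}$.

(2) Let $X\to Y$ be a right fibration, let $M\to Y$ be a map, and let $a\colon L\to X$ be a map over $Y$. All maps below are over $Y$.

Extend $a|_K$ to $c\colon M\to X$. By (F1) for $K\subseteq L$ and $\partial\Delta^1\subseteq\Delta^1$, there is a homotopy $h\colon L\times\Delta^1\to X$ from $a$ to $c|_L$ that is constant on $K$. By (F1) for $\{1\}\subseteq\Delta^1$ and $L\subseteq M$, the map
$$h\cup c\colon (L\times\Delta^1)\cup(M\times\{1\})\to X$$
extends to $M\times\Delta^1$. Its restriction to $M\times\{0\}$ extends $a$. ∎

**Lemma 2.** *Let $F(S)$, for $S\subseteq[m]$, be subcomplexes of a simplicial set with $F(S)\cap F(T)=F(S\cap T)$. Suppose there are vertices $v_0,\dots,v_m$ such that $\{v_{\max S}\}\subseteq F(S)$ is a right anodyne inclusion for every nonempty $S$. Then, for $0<j\le m$, both inclusions*
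$$\{v_m\}\ \subseteq\ \bigcup_{i\ne j}F([m]\setminus i)\ \subseteq\ F([m])$$
*are right anodyne.*

*Proof.* For $0\in I\subsetneq S\subseteq[m]$, put $U(S,I)=\bigcup_{i\in I}F(S\setminus i)$. We show by induction on $|I|$ that both inclusions
$$\{v_{\max S}\}\subseteq U(S,I)\subseteq F(S)$$
are right anodyne. By Lemma 1(2), it suffices at each step to treat the first.

If $I=\{0\}$, this is the hypothesis for $S\setminus0$, since $\max(S\setminus 0)=\max S$.

Otherwise write $I=J\sqcup\{i\}$ with $i\neq0$. Then
$$U(S,I)=U(S,J)\cup F(S\setminus i),\qquad U(S,J)\cap F(S\setminus i)=U(S\setminus i,J).$$
Since $0\in J\subsetneq S\setminus i$, the inclusion $U(S\setminus i,J)\subseteq F(S\setminus i)$ is right anodyne by induction. Hence so is its pushout $U(S,J)\subseteq U(S,I)$. Compose this with $\{v_{\max S}\}\subseteq U(S,J)$, which is also right anodyne by induction.

The lemma is the case $S=[m]$, $I=[m]\setminus j$. ∎

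## 3. The construction

Let $A^+$ be obtained from $A$ by attaching a simplex $\bar h\colon\Delta^n\to A^+$ along every inner horn $h\colon\Lambda^n_k\to A$. We shall replace each simplex of $A^+$ by a finite simplicial set over $A$.

From now on, a *simplex* $\alpha\colon\Delta^m\to A^+$ may have $m=-1$, with $[-1]=\emptyset$ and $\Delta^{-1}=\emptyset$. These simplices form a full subcategory $\Delta_+/A^+$ of $\mathbf{sSet}/A^+$. For $S\subseteq[m]$, we write $\alpha_S$ for the restriction of $\alpha$ to the face $\Delta^S$.

**Proposition 3.** *There is a functor $\Phi\colon\Delta_+/A^+\to\mathbf{sSet}/A$ with the following properties.*

* **(i)** *On simplices of $A$, it is the inclusion $\Delta_+/A\subseteq\mathbf{sSet}/A$.*
* **(ii)** *The maps $\Phi(\alpha_S)\to\Phi(\alpha)$ are injective. Regarding them as inclusions, $\Phi(\alpha_S)\cap\Phi(\alpha_T)=\Phi(\alpha_{S\cap T})$.*
* **(iii)** *If $\alpha$ has dimension $m\geq 0$, then $\Phi(\alpha_{\{m\}})\subseteq\Phi(\alpha)$ is right anodyne.*

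Every vertex of $A^+$ lies in $A$, so each $\Phi(\alpha_{\{i\}})$ is a single vertex by (i).

*Proof.* We first construct a functor $\varphi\colon\Delta_+/\Delta^n\to\mathbf{sSet}/\Lambda$ with the same three properties for a single inner horn $\Lambda=\Lambda^n_k\subseteq\Delta^n$.

**The formula.** A simplex of $\Delta^n$ is a monotone map $\sigma\colon[m]\to[n]$. It lies in $\Lambda$ exactly when it misses some $i\ne k$, that is, exactly when the product poset
$$P(\sigma)=\prod_{i\in[n]\setminus k}\sigma^{-1}(i)$$
is empty. Insert this poset into $[m]$ by forming the ordinal sum
$$Q(\sigma)=\sigma^{-1}\{0,\dots,k\}\ \star\ P(\sigma)\ \star\ \sigma^{-1}\{k+1,\dots,n\},$$
in which each summand lies entirely below the later ones. Let $q\colon Q(\sigma)\to[n]$ be the monotone map equal to $\sigma$ on $[m]$ and to $k$ on $P(\sigma)$. Define
$$\varphi(\sigma)=NQ(\sigma)\times_{\Delta^n}\Lambda=\bigcup_{i\ne k}N\bigl(q^{-1}([n]\setminus i)\bigr).$$

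For example, if $\sigma$ is the face missing from $\Lambda$, then $Q(\sigma)\cong[n]$ and $\varphi(\sigma)\cong\Lambda$. Thus the missing face is replaced by the horn itself.

A monotone map $[m']\to[m]$ over $[n]$ induces monotone maps on all three summands, so $\varphi$ is a functor.

**Property (i).** If $\sigma$ lies in $\Lambda$, then $P(\sigma)=\emptyset$. Hence $Q(\sigma)=[m]$ and $\varphi(\sigma)=\Delta^m$, naturally in $\sigma$.

**Property (ii).** The poset $Q(\sigma_S)$ is the full subposet of $Q(\sigma)$ consisting of the elements of $S$ and the tuples in $P(\sigma)$ with all entries in $S$. Hence $Q(\sigma_S)\cap Q(\sigma_T)=Q(\sigma_{S\cap T})$. Taking nerves and pulling back to $\Lambda$ preserve injections and intersections.

**Property (iii).** If $\sigma$ lies in $\Lambda$, apply Lemma 1(1) to $[m]$.

Otherwise every fibre $q^{-1}(i)$ has a greatest element $v_i$. For $i\ne k$ it is $\max\sigma^{-1}(i)$, and for $i=k$ it is the greatest element of $P(\sigma)$. Since $k<n$, we have $v_n=m$.

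The poset $Q(\sigma)$ is the ordinal sum of these fibres. So for nonempty $T\subseteq[n]$, the poset $q^{-1}(T)$ has greatest element $v_{\max T}$. By Lemma 1(1), the family $F(T)=N(q^{-1}T)$ satisfies the hypotheses of Lemma 2. Since $k>0$, that lemma shows that
$$\{m\}=\{v_n\}\subseteq\bigcup_{i\ne k}F([n]\setminus i)=\varphi(\sigma)$$
is right anodyne.

**Passing to $A^+$.** Define $\Phi$ on simplices of $A$ by (i). Any other simplex of $A^+$ is $\bar h\sigma$ for a unique inner horn $h\colon\Lambda\to A$ and a unique $\sigma$ not in $\Lambda$. Put
$$\Phi(\bar h\sigma)=\bigl(\varphi(\sigma)\to\Lambda\xrightarrow{\,h\,}A\bigr),$$
and use $\varphi$ to define $\Phi$ on morphisms with target $\bar h\sigma$. When $\sigma$ lies in $\Lambda$, these formulas agree with the definition on simplices of $A$, by (i) for $\varphi$. So $\Phi$ is a well-defined functor, and it inherits (ii) and (iii). ∎

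## 4. Proof of Theorem B

The simplices of $A^+\star B$ are the joins $\alpha\star\beta$ of simplices $\alpha\colon\Delta^m\to A^+$ and $\beta\colon\Delta^r\to B$, where $m,r\ge-1$ are not both $-1$. Given such a pair, we regard $\Phi(\alpha)\star\Delta^r$ as an object over $A\star B$, using $\beta$ on the second factor.

For $X\in\mathbf{sSet}/(A\star B)$, define $X^+\in\mathbf{sSet}/(A^+\star B)$ by
$$\{\text{simplices of }X^+\text{ over }\alpha\star\beta\}=\operatorname{Hom}_{A\star B}\bigl(\Phi(\alpha)\star\Delta^r,\ X\bigr).\tag{1}$$
A simplicial operator with target $\Delta^m\star\Delta^r$ is uniquely a join $\theta\star\eta$. It acts on (1) by precomposition with $\Phi(\theta)\star\eta$.

**Proposition 4.** *The functor $X\mapsto X^+$ has properties* (a), (b) *and* (c) *of Theorem B.*

*Proof.* Property (a) follows from (i) and the Yoneda lemma. Property (b) is immediate from (1).

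For (c), fix a simplex $\alpha\star\beta$ as above. For a subcomplex $K\subseteq\Delta^m\star\Delta^r$, put
$$\widetilde K=\bigcup_{\Delta^S\star\Delta^T\subseteq K}\Phi(\alpha_S)\star\Delta^T\ \subseteq\ \Phi(\alpha)\star\Delta^r .$$

A map $K\to X^+$ over $A^+\star B$ is a compatible family of simplices of $X^+$, one for each nonempty face $\Delta^S\star\Delta^T$ of $K$. By (1), this is a family of maps $\Phi(\alpha_S)\star\Delta^T\to X$ over $A\star B$, compatible with restriction. By (ii),
$$\bigl(\Phi(\alpha_S)\star\Delta^T\bigr)\cap\bigl(\Phi(\alpha_{S'})\star\Delta^{T'}\bigr)=\Phi(\alpha_{S\cap S'})\star\Delta^{T\cap T'},$$
so such a family is the same as a map from the union $\widetilde K$. Thus
$$\operatorname{Hom}_{A^+\star B}(K,X^+)\cong\operatorname{Hom}_{A\star B}(\widetilde K,X),\tag{2}$$
naturally in $K$ and $X$.

Now let $f\colon X\to Y$ be admissible. Consider a lifting problem for $f^+$ against a horn
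$$K=\Lambda^{m+1+r}_j\subseteq\Delta^m\star\Delta^r$$
lying over $\alpha\star\beta$. By (2), it is equivalent to a lifting problem for $f$ against $\widetilde K\subseteq\Phi(\alpha)\star\Delta^r$ over $A\star B$. We must solve it for left horns over $B$, right horns over $A^+$, and all remaining inner horns.

Put
$$D=\bigcup_{i\in[m]}\Phi(\alpha_{[m]\setminus i}),\qquad H_j=\bigcup_{i\in[m]\setminus j}\Phi(\alpha_{[m]\setminus i}).$$
By (ii), and by (iii) applied to each face of $\alpha$, the family $F(S)=\Phi(\alpha_S)$ satisfies the hypotheses of Lemma 2. Hence $H_j\subseteq\Phi(\alpha)$ is right anodyne for $0<j\le m$. There are four cases.

1. *$m=-1$ and $0\le j<r$.* Here $\widetilde K=\Lambda^r_j$. The problem lies over $B$, where $f$ is a left fibration.

2. *$r=-1$ and $0<j\le m$.* Here $\widetilde K=H_j$. The problem lies over $A$, where $f$ is a right fibration.

3. *$m,r\ge0$ and $0<j\le m$.* Here $K=(\Lambda^m_j\star\Delta^r)\cup(\Delta^m\star\partial\Delta^r)$, so
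$$\widetilde K=(H_j\star\Delta^r)\cup(\Phi(\alpha)\star\partial\Delta^r).$$
Its inclusion in $\Phi(\alpha)\star\Delta^r$ is inner anodyne by (F2), since $H_j\subseteq\Phi(\alpha)$ is right anodyne.

4. *$m,r\ge0$ and $j=m+1+l$ with $0\le l<r$.* Here $K=(\partial\Delta^m\star\Delta^r)\cup(\Delta^m\star\Lambda^r_l)$, so
$$\widetilde K=(D\star\Delta^r)\cup(\Phi(\alpha)\star\Lambda^r_l).$$
Its inclusion in $\Phi(\alpha)\star\Delta^r$ is inner anodyne by (F2), since $\Lambda^r_l\subseteq\Delta^r$ is left anodyne.

In each case the lift exists, so $f^+$ is admissible. ∎

*Proof of Theorem B.* Put $A_0=A$, $A_{s+1}=A_s^+$ and $A'=\bigcup_sA_s$. The inclusion $A\subseteq A'$ is inner anodyne. Every inner horn in $A'$ lies in some $A_s$ and is filled in $A_{s+1}$, so $A'$ is a quasi-category.

For $X$ over $A\star B$, put $X_0=X$ and $X_{s+1}=X_s^+$. Property (a) identifies $X_s$ with the restriction of $X_{s+1}$ over $A_s\star B$. So $X'=\bigcup_sX_s$ is an object over $A'\star B$ whose restriction over $A_s\star B$ is $X_s$.

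The functor $X\mapsto X'$ satisfies (a) and (b). It satisfies (c) because every horn lifting problem lies over a single simplex of $A'\star B$, hence over some $A_s\star B$.

Passing to opposite simplicial sets turns $A'\star B$ into $B^{\mathrm{op}}\star A'^{\mathrm{op}}$ and exchanges left and right fibrations. It therefore preserves admissibility. So the same construction gives an inner anodyne inclusion $B\subseteq B'$ into a quasi-category, and a functor $\mathbf{sSet}/(A'\star B)\to\mathbf{sSet}/(A'\star B')$ with the corresponding three properties. Let $E$ be the composite of the two functors. ∎

## 5. Proof of the conjecture

*Proof of Corollary C.* By (b) and (c), both maps
$$EX\xrightarrow{\ Ef\ }EY\longrightarrow A'\star B'$$
are admissible. By (F3), $Ef$ is therefore an inner fibration between quasi-categories.

Let $e\colon Ef(x)\to y$ be an invertible edge of $EY$. Its image under $EY\to A'\star B'\to\Delta^1$ is invertible, hence degenerate. So $e$ lies in the part of $EY$ over $A'$ or in the part over $B'$. These parts are full subcategories, so $e$ is invertible there.

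Over $A'$ the map $Ef$ is a right fibration, and over $B'$ it is a left fibration. By (F4), $e$ lifts to an invertible edge with source $x$. Thus $Ef$ is an isofibration, and hence a Joyal fibration by (F5).

By (a), $f$ is the pullback of $Ef$ along $Y\subseteq EY$. So $f$ is a Joyal fibration. ∎

*Proof of Theorem A.* Joyal fibrations are inner fibrations, which gives both "only if" statements.

Conversely, every inner fibration in $\mathbf{Cyl}(A,B)$ is admissible. If $X\to A\star B$ is an inner fibration, then Corollary C with $Y=A\star B$ shows that $X$ is fibrant. If $f\colon X\to Y$ is an inner fibration between fibrant cylinders, then $f$ and $Y\to A\star B$ are admissible, so $f$ is a fibration by Corollary C. ∎

A model structure is determined by its cofibrations and fibrant objects [J2, Proposition E.1.10]. So Theorem A also gives Campbell's equivalent formulation [Ca, Theorem 5.4], that the Joyal and ambivariant model structures on $\mathbf{Cyl}(A,B)$ coincide.
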